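\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathfrak{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\rc}{\overline{rc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Mov}{Mov}
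\DeclareMathOperator{\ch}{ch}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Decomposition numbers of ramified partition algebras]
{The ramified partition algebras and the plethysm coefficients: decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every plethysm coefficient can be read from a simple module for a ramified partition algebra, but the resulting formulae have been exact only when this module is a standard module. We determine the simple characters and the decomposition numbers of all the ramified partition algebras of Martin and Elgamal over $\C$, for every poset, every rank and all parameters. The Gram matrices are diagonalised by products of contents, and the decomposition matrix is a product of explicit non-negative matrices, one for each element of the poset. For forests its entries are computed by the Littlewood--Richardson rule. For every other poset they include all plethysm coefficients, all Kronecker coefficients, and all branching multiplicities of finite groups. As applications we replace the upper bound of Bowman, Paget and Wildon on plethysm coefficients by an equality, and we show that their sufficient condition for a standard module to be simple is necessary.
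\end{abstract}
\maketitle

\section{Introduction}

The \textsf{plethysm coefficient} $p(\nu,\mu,\lambda)$ is the multiplicity of $s_\lambda$ in $s_\nu\circ s_\mu$. Problems~9 and~10 on Stanley's list \cite{Sta} ask for positive rules for the plethysm and Kronecker coefficients. Both families also occur in geometric complexity theory and in quantum information theory: see \cite{CHPPW} for a recent account.

Bowman, Paget and Wildon \cite{BPW} proved that each plethysm coefficient is a composition multiplicity in the restriction of a \emph{simple} module for the ramified partition algebra $R_r(m,n)$. They computed the restriction of the corresponding \emph{standard} module. This gives a formula when the two modules agree and an upper bound otherwise. What is missing is the decomposition matrix, which measures the difference between them.

The algebra $R_r(m,n)$ belongs to a family introduced by Martin and Elgamal \cite{ME}. Let $T$ be a finite poset and let $\delta=(\delta_t)\in\C^T$. The \textsf{ramified partition algebra} $R_r^T(\delta)$ is the subalgebra of the tensor product of partition algebras $\bigotimes_{t\in T}P_r(\delta_t)$ spanned by the tuples of diagrams $(d_t)$ in which $d_s$ refines $d_t$ whenever $s\le t$. The chain $\{\mathrm{in}<\mathrm{out}\}$ gives $R_r(m,n)$. To our knowledge, the decomposition matrices have been determined only when $T$ is an antichain, where the question reduces to the partition algebra. Our first main result gives them for all $T$.

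\begin{thmA}
List the elements of $T$ as $t_1,\dots,t_d$ so that $t_i<t_j$ implies $i<j$. For every $\delta\in\C^T$ and every $r$ such that $L_r(B,\upsilon)\neq0$,
\[
\bigl[\Delta_r(A,\tau):L_r(B,\upsilon)\bigr]_{R_r^T(\delta)}
=\bigl(\DD_{t_1}\DD_{t_2}\cdots\DD_{t_d}\bigr)_{(A,\tau),(B,\upsilon)}.
\]
\end{thmA}

The notation is as follows.
\begin{itemize}[leftmargin=12pt]
\item $A$ and $B$ are \textsf{$T$-sets}, that is, functors from $T$ to finite sets, and $\tau$ and $\upsilon$ are simple modules for their automorphism groups.
\item $\Delta_r(A,\tau)$ and $L_r(B,\upsilon)$ are the standard and simple modules, constructed in Section~\ref{sec:ram}.
\item $\DD_t$ is the unitriangular matrix of non-negative integers in Definition~\ref{def:D}. It depends on the single parameter $\delta_t$. It is built from one operation on partitions: $\beta^+_z$ is obtained from $\beta$, when possible, by lengthening one row until its last box has content $z-|\beta|$.
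\end{itemize}

\subsection{Simple modules and semisimplicity}
We deduce Theorem~A from a diagonalisation of the Gram matrices. The standard modules labelled by $A$ are assembled from spaces $E(A,Q)$, one for each quotient $Q$ of the constant $T$-set $[r]$. Each $E(A,Q)$ is a direct sum of \textsf{components} that do not depend on $\delta$. A component carries a horizontal strip $\rho_p/\beta_p$ and an integer $a_p\ge|\beta_p|$ for each class $p$ of siblings in $Q$; see Section~\ref{sec:gram}. We write $t(p)\in T$ for the level of $p$ and $c(u)$ for the content of a box $u$.

\begin{thmB}
The Gram operator acts on each component of $E(A,Q)$ by the scalar
\[
\prod_p\ \prod_{u\in\rho_p/\beta_p}\bigl(\delta_{t(p)}-a_p-c(u)\bigr).
\]
If $E_T(A,Q)$ is the sum of the components on which this scalar is non-zero, then
\[
\dim L_r(A,\tau)=\sum_Q\dim\bigl(\tau\otimes_{\Aut A}E_T(A,Q)\bigr).
\]
For $r\ge1$, the algebra $R_r^T(\delta)$ is semisimple if and only if no $\delta_t$ lies in $\{0,1,\dots,2r-2\}$.
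\end{thmB}

\subsection{Combinatorial formulas for forests}
We call $T$ a \textsf{forest} if the elements above any given element form a chain. For $R_r(m,n)$ the labels $(A,\tau)$ are families $\bb=(\beta^\alpha)$ of partitions, almost all empty, indexed by the partitions $\alpha$. Take an alphabet $x_\alpha$ for each $\alpha$ and set $s_\bb=\prod_\alpha s_{\beta^\alpha}[x_\alpha]$. With $\Omega=\sum_k h_k$, define linear operators by
\begin{align*}
\Phi_m(F)&=F\bigl[x_\alpha\mapsto x_\alpha+x_{\alpha^+_m}\bigr]\,\Omega\bigl[x_{\varnothing^+_m}\bigr],\\
\Psi_n\bigl(s_\beta[x_\varnothing]\,F_k\bigr)&=\bigl(s_\beta+s_{\beta^+_{n-k}}\bigr)[x_\varnothing]\,F_k .
\end{align*}
Here $F_k$ is homogeneous of degree $k$ in the $x_\alpha$ with $\alpha\neq\varnothing$. An alphabet or Schur function indexed by an undefined partition is zero.

\begin{thmC}
If $T$ is a forest, then the decomposition numbers of $R^T_r(\delta)$ are given by a cancellation-free recursion whose only input is the Littlewood--Richardson rule. In particular, for all $m,n\in\C$, the multiplicity of a simple $R_r(m,n)$-module $L_r(\bg)$ in $\Delta_r(\bb)$ is the coefficient of $s_\bg$ in $\Psi_n\bigl(\Phi_m(s_\bb)\bigr)$.
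\end{thmC}

\subsection{Recasting plethysm coefficients as decomposition numbers}
All other posets behave very differently.

\begin{thmD}
Suppose that $T$ is not a forest and that every $\delta_t$ is a positive integer.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=24pt]
\item Every plethysm coefficient $p(\nu,\mu,\lambda)$ and every Kronecker coefficient $g(\lambda,\mu,\nu)$ is a decomposition number of $R_r^T(\delta)$, with explicit labels and with $r\le(1+\max_t\delta_t)|\lambda|^2$.
\item For all finite groups $H\le G$, every multiplicity of a simple $\C G$-module in a module induced from a simple $\C H$-module is a decomposition number of some $R_r^T(\delta)$, again with explicit labels.
\end{enumerate}
\end{thmD}

The smallest case is the poset with one element lying below two incomparable elements. Taking $\delta=(1,1,1)$, a positive rule for the decomposition numbers of this one tower of monoid algebras would solve both of Stanley's problems. By \cite{IMW}, it is NP-hard to decide whether these decomposition numbers are non-zero.

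\subsection{Examples and applications}
In Section~\ref{sec:app} we expand the simple modules of \cite{BPW} in terms of standard modules. This expresses every plethysm coefficient as a finite signed sum of ramified branching coefficients, whose leading term is the upper bound in \cite[Theorem~C]{BPW}. We also prove the converse of \cite[Theorem~7.1]{BPW} for every partition $\beta$. It was obtained for an infinite family in \cite[Corollary~11.5]{BPW}.

We do not obtain a positive combinatorial rule for the plethysm coefficients, and we make no progress on Foulkes' conjecture. The matrices $\DD_t$ are defined without subtraction, but outside the case of forests their entries are multiplicities in explicit modules for finite groups. Theorem~D shows that this cannot be avoided.

\subsection{Analogies and earlier work}
When $T$ is a point, Theorem~A is due to Martin \cite{Mar}, and to Doran and Wales \cite{DW} for $\delta=0$; see also \cite{CO}. Jucys--Murphy elements were brought to this case by Halverson and Ram \cite{HR}. Bowman, De Visscher and Orellana \cite{BDO} used Martin's theorem to write Kronecker coefficients as alternating sums of stable ones, and Corollary~\ref{cor:exact} is the analogue for plethysm. For the stability of plethysm coefficients see \cite{Bri,BPW} and, more recently, \cite{Sar}.

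For the two-element chain, Martin and Elgamal constructed the standard modules and proved quasi-heredity for non-zero parameters and generic semisimplicity. Kennedy \cite{Ken} proved Schur--Weyl duality with $\W_m\wr\W_n$. Mori \cite{Mor} found the blocks of wreath product categories over a semisimple base, which corresponds to a generic inner parameter. The substitution in $\Phi_m$ is of the kind used by Chuang and Tan \cite{CT} for wreath products of algebras.

Our category of $T$-sets is an instance of Knop's construction \cite{Kno}. His work decides when the algebras are semisimple for all $r$ at once, and we follow it in using M\"obius idempotents. The formalism of Section~\ref{sec:ram} is that of triangular categories \cite{SS}.

\subsection{Structure of the paper}
Sections~\ref{sec:sym}--\ref{sec:ram} treat symmetric groups, partition algebras and ramified partition algebras. Sections~\ref{sec:gram}--\ref{sec:univ} prove Theorems~B, A, C and~D, in that order. To each $U\subseteq T$ we attach a matrix $\EE_U$, and the proof of Theorem~A is the chain of equalities
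\[
(\ch\Delta)=\EE_\varnothing=\DD_{t_1}\EE_{\{t_1\}}=\dots=\DD_{t_1}\cdots\DD_{t_d}\EE_T=\DD_{t_1}\cdots\DD_{t_d}\,(\ch L).
\]
The first is Lemma~\ref{lem:emb}, the last is Proposition~\ref{prop:gram}, and each of the others is an instance of Proposition~\ref{prop:step}.

\section{Symmetric groups, horizontal strips and symmetric functions}\label{sec:sym}

\subsection{Injections}
Modules are right modules unless stated otherwise, and $fg$ denotes the map $f$ followed by the map $g$. We write $\Sp^\lambda$ and $\Sp_\lambda$ for the right and left Specht modules. The box $(i,j)$ has content $j-i$. We write $\beta\to\rho$ if $\rho/\beta$ is a horizontal strip, possibly empty. Thus $\beta\to\rho$ means that $\beta_i\le\rho_i\le\beta_{i-1}$ for all $i$, where $\beta_0=\infty$.

For finite sets $X$ and $Y$, let $I(X,Y)$ be the vector space with basis the injections $X\to Y$. By Young's rule, it has the multiplicity-free decomposition
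\begin{equation}\label{eq:young}
I(X,Y)=\bigoplus_{\beta\vdash|X|,\ \rho\vdash|Y|,\ \beta\to\rho}\Sp_\beta\otimes\Sp^\rho
\end{equation}
as a $(\W_X,\W_Y)$-bimodule.

\subsection{Singular strips}
Let $z\in\C$. We say that $\beta\to\rho$ is \textsf{$z$-singular} if $\rho/\beta$ has a box of content $z-|\beta|$, and \textsf{$z$-regular} otherwise. The boxes that can lie in a horizontal strip on $\beta$ are the $(i,j)$ with $\beta_i<j\le\beta_{i-1}$. Their contents are distinct. If one of them, $(i,j)$, has content $z-|\beta|$, we let $\beta^+_z$ be the partition obtained by replacing $\beta_i$ with $j$. Otherwise $\beta^+_z$ is undefined.

\begin{lem}\label{lem:strips}
There is a $z$-singular strip $\beta\to\rho$ if and only if $\beta^+_z$ is defined and there is a $z$-regular strip $\beta^+_z\to\rho$. If $\gamma=\beta^+_z$ is defined, then so is $\gamma^+_z$, and $z-|\gamma|<\gamma_1$.
\end{lem}

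\begin{proof}
If $\beta^+_z$ is undefined, then no strip on $\beta$ is singular. Otherwise let $(i,j)$ be as above and put $\gamma=\beta^+_z$. The singular strips on $\beta$ are those with $\rho_i\ge j$. The conditions for $\gamma\to\rho$ differ from those for $\beta\to\rho$ only in two rows, where they read $j\le\rho_i\le\beta_{i-1}$ and $\beta_{i+1}\le\rho_{i+1}\le j$. Now
\[
z-|\gamma|=(j-i)-(j-\beta_i)=\beta_i-i
\]
is the content of the box $(i+1,\beta_i+1)$, and this box can lie in a strip on $\gamma$. Hence $\gamma\to\rho$ is regular exactly when $\rho_{i+1}\le\beta_i$. All the claims follow.
\end{proof}

We write $\beta[z]=(z-|\beta|,\beta_1,\beta_2,\dots)$. If this is a partition, then $\beta^+_z=(z-|\beta|+1,\beta_2,\beta_3,\dots)$, and the regular strips $\beta\to\rho$ are given by the $\rho$ with $\rho\to\beta[z]$.

\subsection{Symmetric functions and plethysm}
We use plethystic brackets, so that $s_\nu\circ s_\mu=s_\nu[s_\mu]$; see \cite[Chapter~I]{Mac}. For $\mu\vdash m$ and $\nu\vdash n$, let $\Sp^\mu\oslash\Sp^\nu$ be the simple $\W_m\wr\W_n$-module $(\Sp^\mu)^{\otimes n}\otimes\Sp^\nu$. The multiplicity of $\Sp^\lambda$ in its induction to $\W_{mn}$ is $p(\nu,\mu,\lambda)$. The multiplicity of $\Sp^\nu$ in the $\W_n$-module $\Sp^\lambda\otimes\Sp^\mu$ is $g(\lambda,\mu,\nu)$.

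\section{Partition algebras}\label{sec:part}

In this section $\delta\in\C$. A \textsf{diagram} from $X$ to $Y$ is a set-partition of $X\sqcup Y$. Diagrams are multiplied by concatenation, with a factor of $\delta$ for each connected component confined to the middle row. Reflection is denoted by $*$. A map $f\colon X\to Y$ gives the diagram $d_f$ with blocks $f^{-1}(y)\sqcup\{y\}$.

For a set-partition $\pi$ of $Y$ with quotient map $q$, put $\pp_\pi=d_qd_q^*$. Then $\pp_\pi\pp_{\pi'}=\pp_{\pi\vee\pi'}$. We write $\pp_{x,y}$ when the only non-singleton block of $\pi$ is $\{x,y\}$. Set
\begin{equation}\label{eq:eps}
\varepsilon_Y=\prod_{\{x,y\}}(1-\pp_{x,y})=\sum_\pi\mu(\pi)\,\pp_\pi,
\qquad \mu(\pi)=\prod_{b\in\pi}(-1)^{|b|-1}(|b|-1)!\,,
\end{equation}
where the product is over the two-element subsets of $Y$. The expansion holds because the signed count of graphs with components $\pi$ is the M\"obius function of the partition lattice. For injections $f,g\colon X\to Y$, let $(f,g)_\delta$ be the coefficient of the identity diagram in $d_f\varepsilon_Yd_g^*$.

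\begin{lem}\label{lem:entry}
If the sets $\{f(x),g(x)\}$ for $x\in X$ are pairwise disjoint, and exactly $e$ of them have two elements, then
\[
(f,g)_\delta=(-1)^e\prod_{j=|X|+e}^{|Y|-1}(\delta-j).
\]
If they are not pairwise disjoint, then $(f,g)_\delta=0$.
\end{lem}

\begin{proof}
The product $d_f\pp_\pi d_g^*$ involves the identity diagram exactly when the restriction of $\pi$ to $f(X)\cup g(X)$ has the $|X|$ distinct blocks $\{f(x),g(x)\}$. Such a $\pi$ contributes $\mu(\pi)\delta^{|\pi|-|X|}$. Build $\pi$ from its restriction, which has weight $(-1)^e$, by adding the other points one at a time. A new point either starts a block, multiplying the weight by $\delta$, or joins a block $b$, multiplying it by $-|b|$. If $j$ points are already present, these factors sum to $\delta-j$.
\end{proof}

\begin{lem}\label{lem:eigen}
The bimodule endomorphism $G_\delta\colon f\mapsto\sum_g(f,g)_\delta\,g$ of $I(X,Y)$ acts on $\Sp_\beta\otimes\Sp^\rho$ by the scalar $\prod_{u\in\rho/\beta}\bigl(\delta-|X|-c(u)\bigr)$.
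\end{lem}

\begin{proof}
Take $X=\{1,\dots,k\}$ and $Y=\{1,\dots,n\}$, and let $\iota$ be the inclusion. Let $J_i=\sum_{h<i}(h,i)$ be the Jucys--Murphy elements. We claim that
\begin{equation}\label{eq:JM}
G_\delta(\iota)=\iota\,(\delta-k-J_{k+1})\cdots(\delta-k-J_n).
\end{equation}
Call $g$ admissible if for each $x$ either $g(x)=x$ or $g(x)>k$, and let $e$ be the number of $x$ of the second kind. By Lemma~\ref{lem:entry}, the left-hand side is the sum of the admissible $g$ with coefficients $c_n(e)=(-1)^e\prod_{j=k+e}^{n-1}(\delta-j)$.

The claim is clear for $n=k$. Assume it for $n-1$ and multiply by $\delta-k-J_n$. An admissible $g$ that avoids $n$ is fixed by $n-1-k$ of the transpositions, so it receives the coefficient $(\delta-n+1)c_{n-1}(e)=c_n(e)$. An injection $g$ with $g(x)=n$ arises from the admissible injections into $\{1,\dots,n-1\}$ that agree with $g$ away from $x$. There are none unless $g$ is admissible. In that case one of them fixes $x$, and $n-k-e$ of them do not. So $g$ receives the coefficient
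\[
-c_{n-1}(e-1)-(n-k-e)\,c_{n-1}(e)=c_n(e),
\]
where the second term is absent if $n=k+e$. This proves \eqref{eq:JM}.

Let $e_\beta\in\C\W_k$ and $e_\rho\in\C\W_n$ be the central idempotents. On a vector of Young's seminormal basis, $J_i$ acts by the content of the box containing $i$ \cite{Mur}. Hence the product in \eqref{eq:JM} multiplies $e_\beta e_\rho$ by the stated scalar. Since $\iota e_\beta e_\rho=e_\beta\iota e_\rho$ generates $\Sp_\beta\otimes\Sp^\rho$, the lemma follows.
\end{proof}

\section{Ramified partition algebras}\label{sec:ram}

\subsection{Ramified diagrams}
Fix $T$ and $\delta\in\C^T$. A $T$-set $A$ consists of finite sets $A_t$ and compatible maps $A_s\to A_t$ for $s\le t$. The elements of $A_t$ are the \textsf{nodes} of \textsf{level} $t$, and $|A|$ is the total number of nodes. The images of a node at strictly higher levels are its \textsf{ancestors}. A \textsf{leaf} is a node that is not an ancestor of any node. Two nodes of the same level are \textsf{siblings} if they have the same ancestors.

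An \textsf{embedding} is a levelwise injective morphism. A \textsf{congruence} is a family of equivalence relations, one on each level, such that equivalent nodes have equivalent ancestors at each higher level.

A \textsf{ramified diagram} from $A$ to $B$ is a congruence on $A\sqcup B$. Let $\R(A,B)$ be the span of these diagrams. We multiply level by level, using the parameter $\delta_t$ at level $t$. The result is again ramified, because a path at one level maps to a path at each higher level. If $[r]$ is the constant $T$-set with value $\{1,\dots,r\}$, then $\R([r],[r])=R_r^T(\delta)$.

We fix a large $N\ge r|T|$ and consider only $T$-sets with at most $N$ nodes. There are finitely many of these up to isomorphism. So an \textsf{$\R$-module}, meaning a family of vector spaces $M(B)$ with an action of the diagrams, is a module for a finite-dimensional algebra. The functor $M\mapsto M([r])$ is an idempotent truncation. By \cite[Section~6.2]{Gre}, it is exact, and it matches the simple $\R$-modules that it does not kill bijectively with the simple $R^T_r(\delta)$-modules.

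\subsection{Standard and simple modules}
A block of a diagram is \textsf{propagating} if it meets both rows. Let $V(A,B)$ be the quotient of $\R(A,B)$ by the span of the diagrams with fewer than $|A|$ propagating blocks. Then $V(A,-)$ is an $\R$-module, the group $\Aut A$ acts freely on its diagram basis from the left, and $V(A,A)=\C\Aut A$.

The propagating blocks of any diagram form a $T$-set. If it is isomorphic to $A$, then the diagram equals $u^*v$ for basis diagrams $u,v$ of $V(A,-)$. The pair $(u,v)$ is unique up to the diagonal action of $\Aut A$.

For $u,v\in V(A,B)$, let $(u,v)$ be the coefficient of the identity in $uv^*\in V(A,A)$. This form is symmetric and $\Aut A$-invariant, and $(ud,v)=(u,vd^*)$ for every diagram $d$. Its radical consists of the $u$ such that $uv^*=0$ for all $v$. Let $\overline V(A,B)$ be the quotient by the radical. A \textsf{label} is a pair $(A,\tau)$, taken up to isomorphism, where $\tau$ is a simple $\C\Aut A$-module. Define
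\[
\Delta(A,\tau)=\tau\otimes_{\Aut A}V(A,-),\qquad L(A,\tau)=\tau\otimes_{\Aut A}\overline V(A,-).
\]
We write $\Delta_r(A,\tau)$ and $L_r(A,\tau)$ for their values at $[r]$. The factorisation $u^*v$ gives
\begin{equation}\label{eq:dim}
\dim R_r^T(\delta)=\sum_{(A,\tau)}\bigl(\dim\Delta_r(A,\tau)\bigr)^2.
\end{equation}

\begin{prop}\label{prop:simples}
The $L(A,\tau)$ form a complete set of non-isomorphic simple $\R$-modules. If no $\delta_t$ is zero, then $L_r(A,\tau)\ne0$ if and only if $A$ embeds in a quotient of $[r]$. Such an embedding exists whenever $A$ has at most $r$ leaves.
\end{prop}

\begin{proof}
The functor $\tau\otimes_{\Aut A}-$ is exact. So the kernel of $\Delta(A,\tau)\to L(A,\tau)$ consists of the $x$ with $xv^*=0$ for all $v$, and it is the largest submodule vanishing at $A$. As $\Delta(A,\tau)$ is generated by its value $\tau$ at $A$, this is its unique maximal submodule. Thus $L(A,\tau)$ is simple. Its label is recovered from the smallest $T$-set at which it is non-zero.

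Let $M$ be simple, and choose $A$ with $M(A)\neq0$ and $|A|$ minimal. A diagram from $A$ with fewer than $|A|$ propagating blocks factors through a smaller $T$-set, so it kills $M(A)$. Hence a simple $\Aut A$-submodule $\tau$ of $M(A)$ gives a surjection $\Delta(A,\tau)\to M$.

Basis diagrams $u$ of $V(A,[r])$ correspond to embeddings of $A$ in quotients of $[r]$, and $uu^*$ is a monomial in the $\delta_t$ times the identity. This proves the second claim. Finally, suppose that $A$ has $k\le r$ leaves, of levels $s_1,\dots,s_k$. The sub-$T$-set of $[r]$ generated by the nodes $i\in[r]_{s_i}$ maps onto $A$. The fibres of this map, together with singletons, form a congruence on $[r]$ whose quotient contains $A$.
\end{proof}

For $T=\{\mathrm{in}<\mathrm{out}\}$, a $T$-set is determined by the numbers of inner nodes below its outer nodes. This list is the propagating index of \cite{ME,BPW}, and the $\Delta_r(A,\tau)$ are the standard modules used there.

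\subsection{Characters}
If $x$ and $y$ are distinct siblings in $Q$, then the diagram that is $\pp_{x,y}$ at their level and the identity elsewhere is ramified. So $\R(Q,Q)$ contains the idempotent $\varepsilon_Q=\bigotimes_p\varepsilon_p$, where $p$ runs over the sibling classes of $Q$. It is fixed by $*$ and commutes with $\Aut Q$. For an $\R$-module $M$, put
\[
M^\circ(Q)=M(Q)\varepsilon_Q,\qquad \ch M=\bigl([M^\circ(Q):\upsilon]_{\Aut Q}\bigr)_{(Q,\upsilon)}.
\]
The row vector $\ch M$ is additive on exact sequences. For a congruence $\theta$ on $B$ with quotient map $q$, put $\pp_\theta=d_qd_q^*$.

\begin{lem}\label{lem:mobius}
The space $M(B)$ is the direct sum, over the congruences $\theta$ on $B$, of the subspaces
\[
M_\theta=\{x: x\pp_\phi=x\text{ if }\phi\le\theta,\text{ and }x\pp_\phi=0\text{ otherwise}\}.
\]
Moreover $M_\theta\cong M^\circ(B/\theta)$.
\end{lem}

\begin{proof}
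The $\pp_\phi$ are commuting idempotents with $\pp_\phi\pp_{\phi'}=\pp_{\phi\vee\phi'}$, so their simultaneous eigenspaces are the $M_\theta$. Since $d_q^*d_q$ is the identity, $d_q$ identifies $M_\theta$ with the vectors in $M(B/\theta)$ killed by $\pp_\phi$ for every non-trivial congruence $\phi$ on $B/\theta$. It remains to see that every such $\phi$ identifies two distinct siblings. Take distinct equivalent nodes whose level is maximal. Their ancestors are equivalent, and hence equal.
\end{proof}

Let $E(A,Q)$ be the $(\Aut A,\Aut Q)$-bimodule with basis the set $\Emb(A,Q)$ of embeddings. The \textsf{Gram operator} on $E(A,Q)$ is $G(f)=\sum_g(d_f\varepsilon_Q,d_g\varepsilon_Q)\,g$.

\begin{lem}\label{lem:emb}
There are bimodule isomorphisms $V(A,Q)\varepsilon_Q\cong E(A,Q)$ and $\overline V(A,Q)\varepsilon_Q\cong\operatorname{im}G$.
\end{lem}

\begin{proof}
A basis diagram of $V(A,Q)$ whose restriction to $Q$ is non-trivial identifies two distinct siblings, so it is killed by $\varepsilon_Q$. The other basis diagrams are the $d_f$ with $f\in\Emb(A,Q)$. Each $d_f\varepsilon_Q$ is $d_f$ plus a combination of diagrams of the first kind. Hence the $d_f\varepsilon_Q$ form a basis of $V(A,Q)\varepsilon_Q$. The images of $\varepsilon_Q$ and $1-\varepsilon_Q$ are orthogonal, so the radical meets $V(A,Q)\varepsilon_Q$ in $\ker G$.
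\end{proof}

\section{The Gram operator and the simple modules}\label{sec:gram}

\subsection{Components}
Let $f\in\Emb(A,Q)$ and let $p$ be a sibling class of $Q$. We use the following notation:
\begin{itemize}[leftmargin=12pt]
\item $X_p$ is the set of leaves of $A$ that $f$ sends into $p$;
\item $k_p$ is the number of non-leaves of $A$ that $f$ sends into $p$;
\item $Y_p$ is what remains of $p$ when the images of these non-leaves are removed;
\item $a_p=k_p+|X_p|$ and $z_p=\delta_{t(p)}-k_p$.
\end{itemize}

Let $U\subseteq T$. Embeddings $f$ and $g$ are \textsf{$U$-equivalent} if, whenever $f(x)\neq g(x)$, the node $x$ is a leaf with level in $U$ and $f(x)$ and $g(x)$ are siblings. The data above are constant on an equivalence class. Moving the image of a leaf to a sibling does not disturb any structure map. So the span of a $U$-equivalence class is
\begin{equation}\label{eq:class}
\bigotimes_{t(p)\in U}I(X_p,Y_p)=\bigoplus_{(\beta_p\to\rho_p)}\ \bigotimes_{t(p)\in U}\Sp_{\beta_p}\otimes\Sp^{\rho_p}.
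\end{equation}

\begin{defn}
The summands in \eqref{eq:class} are the \textsf{$U$-components} of $E(A,Q)$; when $U=T$ we call them \textsf{components}. Let $E_U(A,Q)$ be the sum of the $U$-components in which every strip $\beta_p\to\rho_p$ is $z_p$-regular.
\end{defn}

Automorphisms of $A$ and of $Q$ permute these $U$-components, so $E_U(A,Q)$ is a sub-bimodule. Note that $E_\varnothing(A,Q)=E(A,Q)$ and $E_U(A,A)=\C\Aut A$.

\begin{prop}\label{prop:gram}
The Gram operator preserves the span of each $T$-equivalence class and acts on it as $\bigotimes_pG_{z_p}$. Consequently $L(A,\tau)^\circ(Q)\cong\tau\otimes_{\Aut A}E_T(A,Q)$.
\end{prop}

\begin{proof}
The matrix entry of $G$ at $(f,g)$ is the coefficient of the identity in $d_f\varepsilon_Qd_g^*$. By \eqref{eq:eps}, the diagrams in $\varepsilon_Q$ identify only siblings. So this coefficient is zero unless $f(x)$ and $g(x)$ are siblings for every node $x$. Siblings have equal ancestors, so in that case $f$ and $g$ agree on all non-leaves. That is, they are $T$-equivalent.

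Suppose that they are. Then $d_f\varepsilon_Qd_g^*$ is a disjoint union of pieces, one for each sibling class $p$. Hence the coefficient is the product over $p$ of the pairings, with parameter $\delta_{t(p)}$, of the two injections $f^{-1}(p)\to p$. These injections agree on $k_p$ non-leaves. By Lemma~\ref{lem:entry}, the pairing is unchanged if we delete those nodes and their images and lower the parameter by $k_p$. The coefficient is therefore $\prod_p(f|_{X_p},g|_{X_p})_{z_p}$.

Lemma~\ref{lem:eigen} now shows that $G$ acts on each component by the scalar in Theorem~B. So $\operatorname{im}G=E_T(A,Q)$, and Lemma~\ref{lem:emb} gives the last claim.
\end{proof}

\subsection{Proof of Theorem B}
We have just found the eigenvalues, and the dimension formula follows from Lemma~\ref{lem:mobius}. By \eqref{eq:dim}, the algebra is semisimple if and only if $L_r(A,\tau)=\Delta_r(A,\tau)$ for all labels. Equivalently, no eigenvalue vanishes for any $A$ and any quotient $Q$ of $[r]$.

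A sibling class of such a $Q$ has at most $r$ nodes. If $u\in\rho_p/\beta_p$, then $a_p\le r-1$ and $-a_p\le-|\beta_p|\le c(u)\le r-1$. Thus $0\le a_p+c(u)\le2r-2$, and the stated condition is sufficient.

Conversely, suppose that $\delta_t=j\in\{0,\dots,2r-2\}$. Let $Q$ be the quotient of $[r]$ with $r$ nodes at each level $s\le t$ and one node at each other level. Then $Q_t$ is a single sibling class. Let $A$ be generated by $k=\max(0,j-r+1)$ nodes of $Q_t$. These are leaves of $A$. The strip $(k)\to(r)$ has a box of content $j-k$, so some eigenvalue is zero. \qed

\section{Factorising the decomposition matrix}\label{sec:dec}

An embedding $e\colon A\to B$ is a \textsf{$t$-move} if $B$ is generated by $e(A)$ and $B_t$. The set $\Mov_t(A,B)$ of $t$-moves is a union of $\{t\}$-equivalence classes.

\begin{defn}\label{def:D}
Let $D_t(A,B)$ be the sum of those $\{t\}$-components of the span of $\Mov_t(A,B)$ in which every strip $\beta_p\to\rho_p$ has $\rho_p=\beta_p$ or $\rho_p=(\beta_p)^+_{z_p}$. This is a sub-bimodule of $E(A,B)$. Define
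\[
(\DD_t)_{(A,\tau),(B,\upsilon)}=\bigl[\tau\otimes_{\Aut A}D_t(A,B):\upsilon\bigr]_{\Aut B},
\]
and define $\EE_U$ from the bimodules $E_U(A,B)$ in the same way.
\end{defn}

All these matrices are unitriangular when labels are ordered by the number of nodes. The next proposition is the main step. An \textsf{order ideal} is a downward closed subset of $T$.

\begin{prop}\label{prop:step}
Suppose that $t\notin S$ and that $S$ and $S'=S\cup\{t\}$ are order ideals. There is an isomorphism of $(\Aut A,\Aut Q)$-bimodules
\begin{equation}\label{eq:step}
E_S(A,Q)\cong\bigoplus_BD_t(A,B)\otimes_{\Aut B}E_{S'}(B,Q),
\end{equation}
where $B$ runs over the isomorphism classes of $T$-sets. Hence $\EE_S=\DD_t\EE_{S'}$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of pairs $(f,M)$ with $f\in\Emb(A,Q)$ and $M\subseteq Q_t\setminus f(A_t)$. Given a $t$-move $e\colon A\to B$ and an embedding $h\colon B\to Q$, put $f=eh$ and $M=h(B_t)\setminus f(A_t)$. This defines an equivariant bijection
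\[
\bigsqcup_B\Mov_t(A,B)\times_{\Aut B}\Emb(B,Q)\longrightarrow\mathcal F,
\]
since $h(B)$ is recovered as the sub-$T$-set generated by $f(A)$ and $M$. We may therefore regard the right-hand side of \eqref{eq:step} as a sub-bimodule of $\C\mathcal F$.

The nodes of $B$ outside $e(A)$ have level $t$ or above. As $S$ is an order ideal not containing $t$, none of these levels lies in $S$, and none lies strictly below an element of $S'$. So $e$ is bijective at each level in $S$, and it matches the non-leaves of $A$ with those of $B$ at each level in $S'$. This has two consequences for a sibling class $p$ of $Q$.
\begin{itemize}[leftmargin=12pt]
\item If $t(p)\in S$, then $e$ identifies the data $X_p,Y_p,k_p$ of $f$ with those of $h$.
\item If $t(p)=t$, let $Z_p$ be the set of leaves of $B$ that $h$ sends into $p$. Then the injection $X_p\to Y_p$ of $f$ is the injection $X_p\to Z_p$ of $e$ followed by the injection $Z_p\to Y_p$ of $h$. All three have the same parameter $z_p$.
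\end{itemize}

Fix an $S'$-equivalence class $\mathcal C\subseteq\Emb(A,Q)$. The pairs $(f,M)$ with $f\in\mathcal C$ span
\[
\bigotimes_{t(p)\in S}I(X_p,Y_p)\ \otimes\ \bigotimes_{t(p)=t}W_p,
\]
where $W_p$ has as a basis the injections $X_p\to Y_p$ together with a subset of the complement of the image. By \eqref{eq:young},
\[
W_p=\bigoplus_jI(X_p,\{1,\dots,j\})\otimes_{\W_j}I(\{1,\dots,j\},Y_p)
=\bigoplus_{\beta\to\gamma\to\rho}\Sp_\beta\otimes\Sp^\rho .
\]
Here $j=|Z_p|$, the strip $\beta\to\gamma$ belongs to $e$, and the strip $\gamma\to\rho$ belongs to $h$. By the two observations above, the right-hand side of \eqref{eq:step} is the sum over $\mathcal C$ of the subspaces given by the following conditions:
\begin{enumerate}[label=(\alph*),leftmargin=24pt]
\item if $t(p)\in S$, then $\beta_p\to\rho_p$ is $z_p$-regular;
\item if $t(p)=t$, then $\gamma_p$ is $\beta_p$ or $(\beta_p)^+_{z_p}$, and $\gamma_p\to\rho_p$ is $z_p$-regular.
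\end{enumerate}

Consider the summands of $W_p$ allowed by (b). Those with $\gamma=\beta$ give each regular strip $\beta\to\rho$ once. By Lemma~\ref{lem:strips}, those with $\gamma=\beta^+_{z_p}$ give each singular strip once and nothing else. Their sum is therefore isomorphic to $I(X_p,Y_p)$ as a $(\W_{X_p},\W_{Y_p})$-bimodule.

Choose one such isomorphism for each value of $(|X_p|,|Y_p|,k_p)$. Because it is a bimodule map, it transfers to any sets of these sizes independently of how they are numbered. The tensor product of these isomorphisms identifies the subspace given by (a) and (b) with $E_S(A,Q)\cap\C\mathcal C$. Since no numbering is involved, the sum over all $\mathcal C$ commutes with $\Aut A$ and $\Aut Q$. This proves \eqref{eq:step}. The matrix identity follows on taking multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\DD$ be the matrix of multiplicities $[\Delta(A,\tau):L(B,\upsilon)]$ of $\R$-modules. By Lemma~\ref{lem:emb} and Proposition~\ref{prop:gram}, the rows of $\EE_\varnothing$ and $\EE_T$ are the characters of the standard and simple modules. Thus $\EE_\varnothing=\DD\,\EE_T$. Each $\{t_1,\dots,t_i\}$ is an order ideal, so Proposition~\ref{prop:step} gives $\EE_\varnothing=\DD_{t_1}\cdots\DD_{t_d}\EE_T$. As $\EE_T$ is invertible, $\DD=\DD_{t_1}\cdots\DD_{t_d}$. Now evaluate at $[r]$.
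\end{proof}

The entries of $\DD$ do not depend on the bound $N$. From now on we regard $\DD$ as a matrix indexed by all labels. It acts on formal infinite sums of labels, since each column has finitely many non-zero entries.

\section{General formula for forests}\label{sec:forest}

Suppose that $T$ has a greatest element $t$, and let $T'=T\setminus\{t\}$. We mark objects belonging to $T'$ with a prime. A $T$-set $A$ is a family $(A^y)_{y\in A_t}$ of $T'$-sets.

Consider the category whose objects assign an $\Aut A$-module to each $T$-set $A$. Induction along disjoint union makes it symmetric monoidal. Each label $\xi$ of $T'$ gives a simple object $x_\xi$, supported on a $T$-set with one node of level $t$. By the representation theory of wreath products \cite[Chapter~4]{JK}, the simple objects are the tensor products of Schur functors of distinct $x_\xi$. So we identify the labels of $T$ with the products $\prod_\xi s_{\beta^\xi}[x_\xi]$, and Schur functors act by plethysm. The label of the empty $T'$-set is $\varnothing$.

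\begin{thm}\label{thm:wreath}
In this notation, $\DD$ sends a label $F$ to
\[
\Psi_{\delta_t}\Bigl(F\Bigl[x_\xi\mapsto\sum_\eta\DD'_{\xi,\eta}x_\eta\Bigr]\;\Omega\Bigl[\sum_{\eta\neq\varnothing}\DD'_{\varnothing,\eta}x_\eta\Bigr]\Bigr),
\]
where $\Psi_{\delta_t}$ is defined by the same formula as in the introduction.
\end{thm}

\begin{proof}
Write $\Phi(\DD')$ for the operator inside the outer brackets. Let $s<t$. An $s$-move $A\to B$ consists of an injection $j\colon A_t\to B_t$, an $s$-move $A^y\to B^{j(y)}$ for each $y\in A_t$, and an $s$-move $\varnothing\to B^w$ with $B^w$ non-empty for each $w\notin\operatorname{im}j$. Every sibling class of level $s$ lies in a single $B^w$. Hence
\[
D_s(A,B)=\bigoplus_j\ \bigotimes_{y\in A_t}D'_s(A^y,B^{j(y)})\otimes\bigotimes_{w\notin\operatorname{im}j}D'_s(\varnothing,B^w),
\]
where the sum is over the $j$ whose image contains every $w$ with $B^w$ empty. The terms with $j$ bijective define the symmetric monoidal functor that sends $x_\xi$ to $\sum_\eta(\DD'_s)_{\xi,\eta}x_\eta$. The last factor tensors the result with the symmetric algebra on $\sum_{\eta\ne\varnothing}(\DD'_s)_{\varnothing,\eta}x_\eta$. Thus $\DD_s$ acts as $\Phi(\DD'_s)$.

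Let $\mathsf P$ and $\mathsf Q$ be unitriangular. Since $(\mathsf P-1)\mathsf Q+(\mathsf Q-1)=\mathsf{PQ}-1$, applying $\Phi(\mathsf P)$ and then $\Phi(\mathsf Q)$ gives $\Phi(\mathsf{PQ})$. By Theorem~A for $T'$, the product of the $\DD_s$ with $s<t$ therefore acts as $\Phi(\DD')$.

The last factor is $\DD_t$. There is only one sibling class at level $t$, and a $t$-move adds leaves to it. Its leaves are recorded by $x_\varnothing$, and $k_p$ is the degree in the other alphabets. So $\DD_t$ acts as $\Psi_{\delta_t}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For a disjoint union of posets, $\DD$ is the tensor product of the matrices of the parts. A connected forest has a greatest element, whose removal leaves a forest. So Theorem~\ref{thm:wreath} computes $\DD$ recursively, starting from the empty poset. Each step substitutes sums of alphabets into Schur functions and multiplies the results. This needs only the Littlewood--Richardson rule.

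For a point with parameter $m$, the recursion gives $[\Delta(\alpha)]=[L(\alpha)]+[L(\alpha^+_m)]$. One more step gives the formula for $R_r(m,n)$.
\end{proof}

\section{Plethysm coefficients as decomposition numbers}\label{sec:univ}

Assume the hypotheses of Theorem~D. Choose $s\in T$ maximal subject to lying below two incomparable elements, and call these $v_1$ and $v_2$. Then no $v>s$ satisfies both $v\le v_1$ and $v\le v_2$. Put $q=\delta_s$.

Let $\Gamma$ be a bipartite multigraph with vertex classes $X_1,X_2$ and edge set $Y$. Define a $T$-set $A(\Gamma)$ by
\[
A(\Gamma)_v=\begin{cases}
Y&\text{if }v=s,\\
X_i&\text{if }s<v\le v_i,\\
\text{a point}&\text{for all other }v>s,\\
\varnothing&\text{if }v\not\ge s.
\end{cases}
\]
The structure maps are endpoint maps, identities or constant maps. Embeddings between these $T$-sets are embeddings of bipartite multigraphs. The nodes of level $s$ are leaves, and two of them are siblings when they are parallel edges.

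Let $K(\Gamma)\le\W_{X_1}\times\W_{X_2}$ be the group of vertex permutations that preserve all edge multiplicities. It is a quotient of $\Aut A(\Gamma)$, and we inflate its modules along this quotient.

\begin{lem}\label{lem:graphs}
Let $\Gamma$ and $\Gamma'$ have the same vertices, and suppose that each of their edge multiplicities is $0$ or greater than $q$. Let $\mathcal M\subseteq\W_{X_1}\times\W_{X_2}$ consist of the permutations, viewed as maps from $\Gamma$ to $\Gamma'$, under which each multiplicity is either preserved or raised from $0$ to $q+1$. For simple modules $\tau$ of $K(\Gamma)$ and $\upsilon$ of $K(\Gamma')$,
\[
\DD_{(A(\Gamma),\tau),(A(\Gamma'),\upsilon)}=\bigl[\tau\otimes_{K(\Gamma)}\C\mathcal M:\upsilon\bigr]_{K(\Gamma')}.
\]
\end{lem}

\begin{proof}
A $t$-move that is not an isomorphism adds a node of level $t$. The two $T$-sets have the same size at every level other than $s$. So by Theorem~A the required entry of $\DD$ is that of $\DD_s$.

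Every embedding $A(\Gamma)\to A(\Gamma')$ is an $s$-move, and its $\{s\}$-equivalence class is determined by its effect on vertices. Permutations of parallel edges act trivially on $\tau$ and $\upsilon$. Hence only the $\{s\}$-components in which all partitions have at most one row contribute. There is one of these in each class, spanned by the sum of the class.

Here every $z_p$ equals $q$. We have $\varnothing^+_q=(q+1)$. For $j>q$, no box added to the first row of $(j)$ has content $q-j$, so $(j)^+_q$ is not a one-row partition. The contributing $\{s\}$-components of $D_s$ therefore span the permutation bimodule $\C\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem D]
(i) Take $|X_1|=mn$ and $|X_2|=n$. Let $\Gamma'$ be the complete bipartite graph and let $\Gamma$ consist of $n$ disjoint stars, each joining a vertex of $X_2$ to $m$ vertices of $X_1$. Give all edges multiplicity $q+1$. Then $K(\Gamma)\cong\W_m\wr\W_n$ and $\mathcal M=K(\Gamma')=\W_{mn}\times\W_n$. Put $r=(q+1)mn^2$, the number of leaves of $A(\Gamma')$. By Proposition~\ref{prop:simples}, Lemma~\ref{lem:graphs} and Frobenius reciprocity,
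\[
p(\nu,\mu,\lambda)=\bigl[\Delta_r\bigl(A(\Gamma),\Sp^\mu\oslash\Sp^\nu\bigr):L_r\bigl(A(\Gamma'),\Sp^\lambda\otimes\Sp^{(n)}\bigr)\bigr].
\]
When $m=1$, the group $K(\Gamma)$ is the diagonal subgroup of $\W_n\times\W_n$, and so
\[
g(\lambda,\mu,\nu)=\bigl[\Delta_r\bigl(A(\Gamma),\Sp^\nu\bigr):L_r\bigl(A(\Gamma'),\Sp^\lambda\otimes\Sp^\mu\bigr)\bigr].
\]

(ii) Take $X_1=X_2=G$. Choose distinct integers $w(g)>q$ for $g\in G$, with $w(1)=q+1$. Let $\Gamma'$ have $w(x^{-1}y)$ edges between $x\in X_1$ and $y\in X_2$. Obtain $\Gamma$ by deleting all edges between the two copies of $h$, for each $h\in H$.

A pair $(\sigma_1,\sigma_2)$ lies in $\mathcal M$ if and only if $\sigma_1(x)^{-1}\sigma_2(y)=x^{-1}y$ for all $x,y$. This says that $\sigma_1$ and $\sigma_2$ are the same left translation. So $\mathcal M=K(\Gamma')\cong G$. Elements of $K(\Gamma)$ lie in $\mathcal M$, and they are the translations that preserve $H$. Thus $K(\Gamma)$ corresponds to $H$, and $\tau\otimes_{K(\Gamma)}\C\mathcal M$ is the induced module. Apply Lemma~\ref{lem:graphs}, with $r$ the number of edges of $\Gamma'$.
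\end{proof}

\section{Examples and applications}\label{sec:app}

We return to $R_r(m,n)$, with $m$ and $n$ positive integers. The label written $\alpha^\beta$ in \cite{BPW} is $s_\beta[x_\alpha]$. Define the \textsf{rank} of $\bb$ to be $\sum_\alpha\max(1,|\alpha|)\,|\beta^\alpha|$, the number of leaves of its $T$-set. By Proposition~\ref{prop:simples}, $L_r(\bb)\neq0$ if and only if the rank is at most $r$. Indeed, every outer node of a quotient of $[r]$ has an inner node below it.

\subsection{Examples of Theorem C}

\begin{eg}
Take $m=n=1$. Then $\Phi_1(1)=\Omega[x_{(2)}]$, and the terms of rank at most $2$ in $\Psi_1(\Phi_1(1))$ are $1$, $s_{(2)}[x_\varnothing]$ and $s_{(1)}[x_{(2)}]$. So the three-dimensional module $\Delta_2(\varnothing^\varnothing)$ has three one-dimensional composition factors. Its Gram eigenvalues are $mn$, $mn(m-1)$ and $m^2n(n-1)$, and the last two vanish.
\end{eg}

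\begin{eg}
Suppose that $\gamma=\alpha^+_m$ is defined. If $|\lambda|=|\mu|+|\nu|$, then the entry of $\DD$ in row $s_\mu[x_\alpha]s_\nu[x_\gamma]$ and column $s_\lambda[x_\gamma]$ is $c^\lambda_{\mu,\nu}$. So every Littlewood--Richardson coefficient is a decomposition number of some $R_r(m,n)$.
\end{eg}

\subsection{An exact formula for plethysm coefficients}
Let $\nu=\beta[n]$, $\alpha[m]$ and $\kappa[mn]$ be partitions. Let $L_r(\nu;\alpha)$ denote $L_r(\varnothing^\beta)$ if $\alpha=\varnothing$, and $L_r(\alpha^\nu)$ otherwise. By \cite[Theorem~B]{BPW}, for $r\ge\max(|\kappa|,|\beta|,n|\alpha|)$,
\begin{equation}\label{eq:BPW}
p(\nu,\alpha[m],\kappa[mn])=\bigl[L_r(\nu;\alpha){\downarrow}_{P_r(mn)}:L_r(\kappa)\bigr].
\end{equation}
Put $\alpha^{(0)}=\alpha$ and $\alpha^{(i+1)}=(\alpha^{(i)})^+_m$. These are all defined, by Lemma~\ref{lem:strips}. Let $\epsilon_\alpha$ be $1$ if $\alpha=\varnothing$ and $0$ otherwise. Define integers $b(\bb)$ by
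\begin{equation}\label{eq:inverse}
s_\nu\Bigl[\epsilon_\alpha+\sum_{i\ge0}(-1)^ix_{\alpha^{(i)}}\Bigr]\,\Omega[-x_\varnothing]=\sum_\bb b(\bb)\,s_\bb .
\end{equation}

\begin{prop}\label{prop:inverse}
In the Grothendieck group, $[L_r(\nu;\alpha)]=\sum_\bb b(\bb)[\Delta_r(\bb)]$.
\end{prop}

\begin{proof}
By Theorem~C, we must show that $\Phi_m$ followed by $\Psi_n$ sends \eqref{eq:inverse} to the label of $L_r(\nu;\alpha)$. Under $\Phi_m$ the alternating sum telescopes, and we obtain $s_\nu[\epsilon_\alpha+x_\alpha]\,\Omega[-x_\varnothing]$.

Fix $z$, and let $N_\gamma$ be the sum of the $s_\rho$ over the $z$-regular strips $\gamma\to\rho$. By Lemma~\ref{lem:strips} and Young's rule, $s_\gamma\Omega=N_\gamma+N_{\gamma^+_z}$ for all $\gamma$. Hence $N_\gamma/\Omega$ is the alternating sum of the Schur functions of $\gamma,\gamma^+_z,(\gamma^+_z)^+_z,\dots$. The linear map $s_\eta\mapsto s_\eta+s_{\eta^+_z}$ sends this sum to $s_\gamma$. If $\gamma[z]$ is a partition, then $N_\gamma[x]=s_{\gamma[z]}[1+x]$. Now take $(\gamma,z)=(\beta,n)$ if $\alpha=\varnothing$, and $(\gamma,z)=(\varnothing,0)$ otherwise.
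\end{proof}

For any label $\bb$, define the non-negative integer
\[
\rc(\bb,\kappa)=\Bigl\langle\,\Omega[h_2+h_3+\cdots]\prod_\gamma s_{\beta^\gamma}[s_\gamma\Omega-\epsilon_\gamma],\ s_\kappa\Bigr\rangle .
\]
It does not depend on $m$ or $n$, and it is zero if the rank of $\bb$ exceeds $|\kappa|$. When only one $\beta^\gamma$ is non-empty, it is the ramified branching coefficient of \cite[Theorem~D]{BPW}.

\begin{cor}\label{cor:exact}
We have $p(\nu,\alpha[m],\kappa[mn])=\sum_\bb b(\bb)\,\rc(\bb,\kappa)$.
\end{cor}

\begin{proof}
Let $\bb=(A,\tau)$. The spaces $\Delta_j(\bb)$, as $j$ varies, form a module $M$ for the one-element poset with parameter $mn$. By Lemma~\ref{lem:mobius}, $M^\circ([j])$ is the sum of the spaces $\tau\otimes_{\Aut A}E(A,[j]/\theta)$ over the $\theta$ whose inner relation is trivial. Such a $\theta$ is a set-partition of $\{1,\dots,j\}$.

An embedding assigns distinct blocks to the outer nodes of $A$ and injects their inner nodes into these blocks. A non-empty block that receives an outer node of type $\gamma$ contributes the symmetric function $s_\gamma\Omega-\epsilon_\gamma$. The unused blocks together contribute $\Omega[\Omega-1]$. So $\ch M$ corresponds to
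\[
\Omega[\Omega-1]\prod_\gamma s_{\beta^\gamma}[s_\gamma\Omega-\epsilon_\gamma].
\]
Since $\ch\Delta(\eta)$ corresponds to $s_\eta\Omega$, we get $[M]=\sum_\eta\rc(\bb,\eta)[\Delta(\eta)]$.

As $mn-|\kappa|\ge\kappa_1$, Lemma~\ref{lem:strips} shows that $\kappa$ is not of the form $\eta^+_{mn}$. So $L(\kappa)$ occurs in $\Delta(\eta)$ only for $\eta=\kappa$, and $[M:L(\kappa)]=\rc(\bb,\kappa)$. Now combine \eqref{eq:BPW} with Proposition~\ref{prop:inverse}.
\end{proof}

Once stated, the numerical identity in Corollary~\ref{cor:exact} can also be checked using symmetric functions alone. Proposition~\ref{prop:inverse} is the stronger statement.

\begin{eg}
Take $\nu=(2,1)$, $\alpha=(1)$, $\kappa\vdash5$ and $m\ge4$. Then $\alpha^{(1)}=(m)$, so the terms of \eqref{eq:inverse} of rank at most $5$ are $(-1)^is_{(2,1)}[x_{(1)}]\,s_{(1^i)}[x_\varnothing]$ for $i=0,1,2$. Their ramified branching coefficients are as follows.
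\[
\begin{array}{c|ccccccc}
\kappa&(5)&(4,1)&(3,2)&(3,1^2)&(2^2,1)&(2,1^3)&(1^5)\\ \hline
i=0&2&8&9&10&8&5&1\\
i=1&1&5&6&7&6&4&1\\
i=2&0&0&1&1&1&1&0\\ \hline
\text{alternating sum}&1&3&4&4&3&2&0
\end{array}
\]
The last row agrees with the plethysm coefficients in \cite[Example~10.2]{BPW}. The first row is larger than the one printed there, where the $120$-dimensional summand $N_2$ is listed without two copies of the module with character $s_{(2)}s_{(1^2)}s_{(1)}$.
\end{eg}

\subsection{The bounds for simplicity cannot be weakened}

\begin{cor}
Let $\beta[n]$ be a partition and let $r\ge|\beta|$. Then $\Delta_r(\varnothing^\beta)$ is simple if and only if
\[
m\ge r-|\beta|+1-\epsilon_\beta\quad\text{and}\quad n\ge r+\beta_1 .
\]
If $\alpha\neq\varnothing$ and $\nu\vdash n$, then $\Delta_r(\alpha^\nu)$ is simple if and only if $r=n|\alpha|$.
\end{cor}

\begin{proof}
The operators $\Phi_m$ and $\Psi_n$ are unitriangular with non-negative entries, and they never lower the rank. So a non-zero $\Delta_r(\bb)$ is simple exactly when all other terms of both $\Phi_m(s_\bb)$ and $\Psi_n(s_\bb)$ have rank greater than $r$.

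We have $\Phi_m(s_\beta[x_\varnothing])=s_\beta[x_\varnothing+x_{(m+1)}]\,\Omega[x_{(m+1)}]$. The least rank of a term other than $s_\beta[x_\varnothing]$ is $|\beta|+m+\epsilon_\beta$. The second term of $\Psi_n(s_\beta[x_\varnothing])$ has rank $|\beta^+_n|=n+1-\beta_1$. This proves the first claim.

For the second, $s_\nu[x_\alpha]$ has rank $n|\alpha|$ and all other terms have greater rank. Moreover $\Psi_n(s_\nu[x_\alpha])=(1+s_{(1)}[x_\varnothing])\,s_\nu[x_\alpha]$ has a term of rank $n|\alpha|+1$.
\end{proof}

\end{document}
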